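\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Spectra of overlapping principal submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which spectra can be prescribed simultaneously for a family of principal submatrices of a complex matrix. We prove that generic spectra can be prescribed if and only if the indicator vectors of the index sets are linearly independent. Thus the eigenvalues satisfy no algebraic relation as soon as the traces satisfy none. The same condition decides whether the eigenvalues of overlapping principal submatrices of a GUE matrix have a joint density. For an arbitrary family whose Venn diagram has sufficiently large cells, we find all the relations: they are generated by explicit linear relations among power sums of low degree. The proofs degenerate the differential of a generalized Kostant--Wallach map.
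\end{abstract}

\maketitle

\section{Introduction}

Write $\fg$ for $\mathfrak{gl}(n,\C)$ and $[n]$ for $\{1,\dots,n\}$. Given $x\in\fg$ and $S\subset[n]$, we denote by $x_S$ the principal submatrix with rows and columns in $S$. Fix a family $\F$ of $m$ distinct nonempty subsets of $[n]$. Our subject is the inverse eigenvalue problem for $\F$: to what extent can one choose the spectra of all the $x_S$, $S\in\F$, at once? The sets may overlap in any way. Since the spectrum of $x_S$ is equivalent to its first $|S|$ power sums, the question concerns the image of the morphism
\begin{equation}\label{eq:Phi}
\Phi_\F:\fg\to\prod_{S\in\F}\C^{|S|},\qquad
\Phi_\F(x)=\bigl(\tr (x_S)^j\bigr)_{S\in\F,\ 1\le j\le |S|}.
\end{equation}

Some constraints are visible at once. For $i\in[n]$, let $\xi_i\in\C^\F$ be the function with $\xi_i(S)=1$ if $i\in S$ and $\xi_i(S)=0$ otherwise. Let $R_j\subset\C^\F$ be the span of the products $\xi_{i_1}\cdots\xi_{i_j}$, with repetitions allowed. We have
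\[
\tr(x_S)^j=\sum_{i_1,\dots,i_j}(\xi_{i_1}\cdots\xi_{i_j})(S)\,
x_{i_1i_2}x_{i_2i_3}\cdots x_{i_ji_1}.
\]
Hence $\Phi_\F$ takes values in the linear space $V_\F$ of arrays $(p_{S,j})$ such that, for each $j$, the function $S\mapsto p_{S,j}$ on $\{S\in\F:|S|\ge j\}$ extends to an element of $R_j$. We call $\F$ \emph{independent} if the indicator vectors $\mathbf 1_S\in\C^n$, $S\in\F$, are linearly independent. This means that $R_1=\C^\F$, and then $V_\F$ is the whole target of $\Phi_\F$. We call $B\subset[n]$ a \emph{base} if $(\xi_i)_{i\in B}$ is a basis of $R_1$.

\begin{thm}\label{thm:main}
The image of $\Phi_\F$ contains a dense Zariski open subset of $V_\F$ in each of the following cases.
\begin{enumerate}
\item The family $\F$ is independent.
\item The family $\F$ is arbitrary, and $[n]$ contains $2m^3+1$ pairwise disjoint bases.
\end{enumerate}
\end{thm}

Case (1) carries no assumption on sizes. Case (2) applies whenever each nonempty cell of the Venn diagram of $\F$ has more than $2m^3$ elements. For example, take the seven nonempty unions of three large disjoint sets $A$, $B$, $C$. The relations among the seven spectra are then generated by four identities between traces, together with
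\[
\tr x_{A\cup B\cup C}^2-\tr x_{A\cup B}^2-\tr x_{A\cup C}^2-\tr x_{B\cup C}^2
+\tr x_A^2+\tr x_B^2+\tr x_C^2=0.
\]

In both cases we bound the corank of $d\Phi_\F$ by rescaling its equations and passing to a limit. In case (1) the limit has one block for each index $k\in[n]$. For a badly chosen order of $[n]$ these blocks can be singular, and the main step is to construct an order for which they all have full rank. We obtain it from the trace of multiplication by an idempotent $\xi_p$. In case (2) we add indices one at a time. The corank cannot increase, and when it stops decreasing, the cokernel acquires a difference operator which forces it to consist of polynomials of low degree. From case (1) we deduce the following criterion.

\begin{cor}\label{cor:criterion}
For any family $\F$, the following are equivalent.
\begin{enumerate}
\item The family $\F$ is independent.
\item For a generic choice of monic polynomials $\chi_S$ of degree $|S|$, there is $x\in\fg$ with $\det(t-x_S)=\chi_S(t)$ for all $S\in\F$.
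\item As $x$ runs over the Hermitian matrices, the ordered eigenvalues of the $x_S$, $S\in\F$, fill a set with nonempty interior in $\prod_S\R^{|S|}$.
\item For a random Hermitian matrix $x$ with a density, these eigenvalues have a joint density.
\end{enumerate}
\end{cor}

Particular families have a long history. Mirsky \cite{Mir} treated $[n]$ together with the singletons, and Farahat and Ledermann \cite{FL} treated $\{[n-1],[n]\}$. For the chain $[1]\subset\dots\subset[n]$, the morphism $\Phi_\F$ is the Kostant--Wallach map. It is surjective \cite{KW,PS}, and the corresponding joint law for GUE matrices was found by Baryshnikov \cite{Bar}. Among families that are not nested, the best understood consists of $[n]$ and $n-1$ of its subsets of size $n-1$. For Hermitian matrices it is governed by the squared moduli of the entries of a unitary matrix \cite{Th1}. In this case, statement (3) of the corollary says that the unistochastic matrices have full dimension in the Birkhoff polytope. This was checked numerically in \cite{BEKTZ} and proved by Karabegov \cite{Kar}. That family has $\sum|S|=n^2-n+1$, the number of parameters of a matrix modulo diagonal similarity, so Theorem \ref{thm:main}(1) covers a case with no parameter to spare.

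Thompson \cite{Th4} and Cheng \cite{Ch} studied a different notion of independence for the eigenvalues of Hermitian submatrices, formulated through the interlacing inequalities. Borodin \cite{Bor} determined the asymptotic joint fluctuations of the spectra of overlapping submatrices of Wigner matrices. Helton, Rosenthal and Wang \cite{HRW} gave a criterion for generic solvability when a single spectrum is prescribed under linear constraints on the matrix. To our knowledge, no criterion was available for the spectra of a general family $\F$.

\section{Preliminaries}

This section identifies the cokernel of $d\Phi_\F$ and supplies one tool for each case of Theorem \ref{thm:main}.

\subsection{The differential of $\Phi_\F$}

For $W\subset[n]$, let $\fg_W\subset\fg$ be the algebra of matrices supported on $W\times W$. We regard $x_W$ as an element of $\fg_W$. For a polynomial $f$, the matrix $f(x_W)$ is computed in $\fg_W$, whose unit is $\diag(\mathbf 1_W)$. The same convention applies to inverses and characteristic polynomials.

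\begin{dfn}
Suppose that $W$ meets every $S\in\F$. Let $P_W$ be the space of tuples $f=(f_S)_{S\in\F}$ with $f_S\in\C[t]$ and $\deg f_S<|S\cap W|$. For $x\in\fg_W$, put
\[
K_W(x)=\Bigl\{f\in P_W:\ \sum_{S\in\F}f_S(x_{S\cap W})=0\Bigr\},
\qquad
\kappa(W)=\min_{x\in\fg_W}\dim K_W(x).
\]
\end{dfn}

The minimum is attained on a dense Zariski open subset of $\fg_W$. For a chain, the following computation underlies the notion of strong regularity in \cite{KW}.

\begin{lem}\label{lem:rank}
The rank of $d\Phi_\F$ at $x$ is $\sum_S|S|-\dim K_{[n]}(x)$. Consequently, the closure of the image of $\Phi_\F$ has dimension $\sum_S|S|-\kappa([n])$.
\end{lem}

\begin{proof}
The derivative of $\tr(x_S)^j$ in the direction $v$ is $j\tr((x_S)^{j-1}v)$. So a linear form $\sum c_{S,j}p_{S,j}$ vanishes on the image of the differential exactly when the polynomials $f_S=\sum_j jc_{S,j}t^{j-1}$ form an element of $K_{[n]}(x)$. In characteristic zero, the dimension of the image of a morphism from an affine space is the generic rank of its differential.
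\end{proof}

\begin{rem}\label{rem:semi}
We will use semicontinuity as follows. Suppose that a homogeneous linear system depends on a parameter. Discard some equations, multiply the others by nonzero scalars depending on the parameter, and assume that the resulting coefficients converge. Then, near the limit, the dimension of the solution space is at most that of the limiting system.
\end{rem}

We also need the classical expansion of a matrix function in divided differences. If $D=\diag(d_1,\dots,d_n)$, $y\in\fg$ and $i,j\in S$, then
\begin{equation}\label{eq:walks}
f\bigl((D+\epsilon y)_S\bigr)_{ij}
=\sum_{s\ge0}\epsilon^s
\sum_{\substack{i_0,\dots,i_s\in S\\ i_0=i,\ i_s=j}}
y_{i_0i_1}\cdots y_{i_{s-1}i_s}\,f[d_{i_0},\dots,d_{i_s}].
\end{equation}
For $f=t^q$, this follows by multiplying out, because $f[d_{i_0},\dots,d_{i_s}]$ is the complete symmetric polynomial of degree $q-s$ in its arguments.

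\subsection{Bases of idempotents}

The next statement provides the order used for independent families.

\begin{prop}\label{prop:order}
Let $\Omega$ be a finite set, and let $(\xi_i)_{i\in N}$ be a basis of $\C^\Omega$ consisting of functions with values in $\{0,1\}$. There exist a total order on $N$, a subset $M\subset N$, and a map $h:M\to N$ with $h(l)<l$, which have the following properties.
\begin{enumerate}
\item If $j,l\in M$ and $j>l$, then $h(j)\le h(l)$.
\item For $k\in N$, let
\[
\Omega_k=\{\omega\in\Omega:\ \xi_k(\omega)=1,\text{ and }\xi_i(\omega)=1\text{ for some }i<k\}.
\]
Then $\C^{\Omega_k}$ is spanned by the restrictions of the functions
\begin{equation}\label{eq:span}
\xi_i\quad(i<k),\qquad\qquad \xi_{h(l)}\xi_l\quad(l\in M,\ h(l)<k<l).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $|N|$, the empty case being trivial. Choose $p\in N$. Let $\Omega'$ be the support of $\xi_p$, let $\Omega''=\Omega\setminus\Omega'$, and put $r=|\Omega'|\ge1$. For a subset $L\subset N$ containing $p$, define
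\[
\varphi^L_i=\xi_p\xi_i\quad(i\in L),\qquad \varphi^L_i=\xi_i\quad(i\notin L).
\]
For $L=\{p\}$, this is the given basis.

Suppose that $\varphi^L$ is a basis and $|L|<r$. Multiplication by $\xi_p$ on $\C^\Omega$ has trace $r$. It fixes $\varphi^L_i$ for $i\in L$, and these vectors contribute $|L|$ to the trace. Its matrix in the basis $\varphi^L$ therefore has a nonzero diagonal entry at some $l\notin L$. In other words, $\varphi^L_l$ occurs in the expansion of $\xi_p\xi_l$. Thus $\varphi^{L\cup\{l\}}$ is again a basis.

By repeating this step we find $l_1,\dots,l_{r-1}$ such that $\varphi^{L_a}$ is a basis for each $L_a=\{p,l_1,\dots,l_a\}$, $0\le a\le r-1$. The $r$ functions $\xi_p\xi_i$ with $i\in L_{r-1}$ are independent and vanish on $\Omega''$. They therefore span all functions vanishing on $\Omega''$. It follows that the $\xi_i$ with $i\in N''=N\setminus L_{r-1}$ restrict to a basis of $\C^{\Omega''}$. Induction gives an order on $N''$, a subset $M''$, and a map $h$ on $M''$. We order $N$ by
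\[
p<N''<l_{r-1}<\dots<l_1,
\]
put $M=M''\cup\{l_1,\dots,l_{r-1}\}$, and set $h(l_a)=p$. Property (1) is clear.

It remains to check (2). The set $\Omega_p$ is empty. If $k=l_a$, the list \eqref{eq:span} contains every member of the basis $\varphi^{L_a}$ except $\xi_p\xi_k$. On $\Omega_k$ that member equals $\xi_p$, which is in the list. Finally, let $k\in N''$. The list then contains $\xi_p\xi_i$ for all $i\in L_{r-1}$, so its span contains every function vanishing on $\Omega''$. It is thus enough to check (2) on $\Omega_k\cap\Omega''$. This is the set attached to $k$ for the pair $(\Omega'',N'')$, and the induction hypothesis applies.
\end{proof}

\subsection{Adding an index}

We return to the functions $\xi_i$ on $\F$. Let $R_j^\perp$ be the annihilator of $R_j$ for the pairing $\sum_S a_Sb_S$, and define a space of tuples of polynomials by
\[
U=\bigoplus_{j\ge1}R_j^\perp\,t^{j-1}\subset\C[t]^\F.
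\]

\begin{lem}\label{lem:U}
\begin{enumerate}
\item We have $R_j=\C^\F$ for $j\ge m$.
\item A base $B$ meets every $S\in\F$, and the products $\prod_{i\in A}\xi_i$ with $\emptyset\ne A\subset B$ span $\C^\F$.
\item If $|S\cap W|\ge m$ for all $S$, then $U\subset K_W(x)$ for all $x\in\fg_W$.
\item If $|S|\ge m$ for all $S$, then $\dim V_\F=\sum_S|S|-\dim U$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\xi_i^2=\xi_i$, we have $R_j\subset R_{j+1}=R_1R_j$. So the sequence $(R_j)$ increases strictly until it becomes constant. Its limit is an algebra of functions which separates the points of $\F$ and has no common zero, hence is $\C^\F$. This gives (1). Statement (2) follows because the $\xi_i$, $i\in B$, span $R_1$. Each entry of $(x_{S\cap W})^{j-1}$, as a function of $S$, belongs to $R_j$. With (1), this gives (3). Statement (4) follows from (1) and the definition of $V_\F$.
\end{proof}

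For the rest of this subsection, $W\subset[n]$ contains $m$ pairwise disjoint bases. For $z\in\fg_W$ we abbreviate $z_{S\cap W}$ to $z_S$. Its characteristic polynomial, of degree $|S\cap W|$, is denoted by $\chi_S$.

\begin{dfn}
A pair $(z,d)\in\fg_W\times\C$ is \emph{admissible} if
\begin{enumerate}
\item $\dim K_W(z)=\kappa(W)$;
\item each $\chi_S$ has simple roots, and $\chi_S(d)\neq0$;
\item for some $c\in\C^W$, the $m$ vectors $(d-z_S)^{-1}c$ are linearly independent.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:admissible}
The admissible pairs form a dense Zariski open set.
\end{lem}

\begin{proof}
The conditions are open, and the first two hold generically. It suffices to find one pair for which the inverses exist and (3) holds. Let $B_1,\dots,B_m\subset W$ be disjoint bases. By Lemma \ref{lem:U}(2), we can successively choose nonempty $A_a\subset B_a$ so that the functions $\mu_a=\prod_{i\in A_a}\xi_i$, $1\le a\le m$, are linearly independent. Arrange each $A_a$ in a directed path, and let $z$ be the adjacency matrix of the union of these paths. Take $d=1$, and let $c$ be the indicator vector of their terminal vertices. Each $z_S$ is nilpotent. The coordinate of $(1-z_S)^{-1}c$ at the initial vertex of $A_a$ is $\mu_a(S)$, which proves (3).
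\end{proof}

\begin{prop}\label{prop:border}
Let $k\in[n]\setminus W$. Then $\kappa(W\cup\{k\})\le\kappa(W)$. Suppose that equality holds, and let $(z,d)$ be admissible. Then for every $f\in K_W(z)$ there is $g\in K_W(z)$ such that $g_S=0$ if $k\notin S$, while $f_S-(t-d)g_S$ is congruent to a constant modulo $\chi_S$ if $k\in S$.
\end{prop}

\begin{proof}
Put $W'=W\cup\{k\}$. Let $(z,d)$ be admissible, with $c$ as in the definition. For any row vector $r$ indexed by $W$, consider
\[
x(\epsilon)=\begin{pmatrix}z&\epsilon c\\ \epsilon r&d\end{pmatrix}\in\fg_{W'}.
\]
Write $\Delta F=(F(t)-F(d))/(t-d)$ for a polynomial $F$. For $F\in P_{W'}$, set
\[
E(F)=\sum_{S\ni k}(\Delta F_S)(z_S).
\]
Expanding powers of $x(\epsilon)$ shows that, modulo $\epsilon^2$,
\[
\sum_S F_S\bigl(x(\epsilon)_{S\cap W'}\bigr)\equiv
\begin{pmatrix}\sum_S F_S(z_S)&\epsilon E(F)c\\ \epsilon rE(F)&*\end{pmatrix}.
\]
By Remark \ref{rem:semi}, $\kappa(W')\le\dim L_r$, where
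\[
L_r=\Bigl\{F\in P_{W'}:\ \sum_SF_S(z_S)=0,\ \ E(F)c=0,\ \ rE(F)=0\Bigr\}.
\]
Note that $L_r\subset L_0$.

Reduction of each $F_S$ modulo $\chi_S$ defines a linear map $\rho:L_0\to K_W(z)$. If $\rho(F)=0$, then $F_S=0$ for $k\notin S$, and $F_S=\gamma_S\chi_S$ with $\gamma_S\in\C$ for $k\in S$. By the Cayley--Hamilton theorem,
\[
0=E(F)c=\sum_{S\ni k}\gamma_S\,\chi_S(d)\,(d-z_S)^{-1}c .
\]
Admissibility forces $F=0$. Thus $\rho$ is injective, and
\[
\kappa(W')\le\dim L_r\le\dim L_0\le\kappa(W).
\]

If $\kappa(W')=\kappa(W)$, then $\rho$ is bijective and $L_r=L_0$ for every $r$. Hence $E(F)=0$ for every $F\in L_0$. Given $f\in K_W(z)$, let $F=\rho^{-1}(f)$. Put $g_S=\Delta F_S$ for $k\in S$, and $g_S=0$ otherwise. Then $g\in K_W(z)$ because $E(F)=0$. For $k\in S$, we have $f_S-(t-d)g_S\equiv F_S(d)$ modulo $\chi_S$.
\end{proof}

\section{The image of $\Phi_\F$}

We take the two cases of Theorem \ref{thm:main} in turn, and then draw the consequences.

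\begin{thm}\label{thm:independent}
If $\F$ is independent, then $\Phi_\F$ is dominant.
\end{thm}

\begin{proof}
By adjoining singletons, we may enlarge $\F$ to an independent family of $n$ sets. The original map is the composite of the new one with a coordinate projection, so we may assume $m=n$. Then $(\xi_i)_{i\in[n]}$ is a basis of $\C^\F$. Apply Proposition \ref{prop:order} with $\Omega=\F$, and renumber the indices so that the resulting order is the usual one. The set $\Omega_k$ becomes
\[
\F_k=\{S\in\F:\ k\in S,\ k\neq\min S\}.
\]
Define $y\in\fg$ by
\[
y_{ij}=\begin{cases}1&\text{if }i<j,\text{ or if }i\in M\text{ and }j=h(i),\\
0&\text{otherwise,}\end{cases}
\]
and let $D=\diag(d_1,\dots,d_n)$ with $d_i=\tau^{2i}$. We will show that $K_{[n]}(D+\epsilon y)=0$ when $\tau>1$ is large and $\epsilon\neq0$ is small in terms of $\tau$. By Lemma \ref{lem:rank}, this proves the theorem.

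First we let $\epsilon\to0$ in certain entries of the equation $\sum_Sf_S((D+\epsilon y)_S)=0$, using \eqref{eq:walks}. The diagonal entries give
\begin{equation}\label{eq:one}
\sum_{S\ni i}f_S(d_i)=0\qquad(i\in[n]).
\end{equation}
The entries $(i,k)$ with $i<k$, divided by $\epsilon$, give
\begin{equation}\label{eq:two}
\sum_{S\ni i,k}f_S[d_i,d_k]=0\qquad(i<k).
\end{equation}
Now consider an entry $(l,k)$ with $l\in M$ and $h(l)<k<l$. Here $y_{lk}=0$. If $y_{lj}y_{jk}\neq0$, then either $j=h(l)$ or $j>l$. The second possibility requires $j\in M$ and $h(j)=k>h(l)$, contrary to Proposition \ref{prop:order}(1). So the only walk of length two from $l$ to $k$ passes through $h(l)$. Dividing by $\epsilon^2$, we obtain in the limit
\begin{equation}\label{eq:three}
\sum_{S\ni h(l),k,l}f_S[d_{h(l)},d_k,d_l]=0\qquad(l\in M,\ h(l)<k<l).
\end{equation}
By Remark \ref{rem:semi}, it is enough to show that \eqref{eq:one}--\eqref{eq:three} have only the zero solution in $P_{[n]}$ when $\tau$ is large.

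The polynomial $f_S$ is determined by its values at the points $d_i$, $i\in S$. We may therefore define linear coordinates $c_S$, $g_{S,i}$ on $P_{[n]}$ by
\[
f_S(d_i)=c_S+\tau^{i}g_{S,i}\quad(i\in S),\qquad g_{S,\min S}=0 .
\]
Equations \eqref{eq:two} and \eqref{eq:three} involve only the coordinates $g_{S,k}$ with $S\in\F_k$. For $i<k$ in $S$, as $\tau\to\infty$ we have the following convergence of linear forms in these coordinates:
\[
\tau^kf_S[d_i,d_k]=\frac{\tau^{2k}g_{S,k}-\tau^{i+k}g_{S,i}}{\tau^{2k}-\tau^{2i}}
\longrightarrow g_{S,k}.
\]
For $i<k<l$ in $S$, it follows that $\tau^kf_S[d_k,d_l]\to0$, and hence
\[
-\tau^{k+2l}f_S[d_i,d_k,d_l]
=\frac{\tau^{2l}}{\tau^{2l}-\tau^{2i}}
\bigl(\tau^kf_S[d_i,d_k]-\tau^kf_S[d_k,d_l]\bigr)\longrightarrow g_{S,k}.
\]
After these rescalings, the limit of \eqref{eq:two} and \eqref{eq:three} splits into one system for each $k$:
\begin{align*}
\sum_{S\in\F_k}\xi_i(S)\,g_{S,k}&=0\qquad(i<k),\\
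\sum_{S\in\F_k}(\xi_{h(l)}\xi_l)(S)\,g_{S,k}&=0\qquad(l\in M,\ h(l)<k<l).
\end{align*}
By Proposition \ref{prop:order}(2), each of these systems has only the zero solution. Remark \ref{rem:semi} now shows that, for large $\tau$, equations \eqref{eq:two} and \eqref{eq:three} force all $g_{S,k}$ to vanish. Then $f_S$ is the constant $c_S$, and \eqref{eq:one} reads $\sum_Sc_S\mathbf 1_S=0$. As $\F$ is independent, $f=0$.
\end{proof}

For general families, we first show that the numbers $\kappa(W)$ can stabilize only at $\dim U$.

\begin{prop}\label{prop:stable}
Let $W\subset[n]$ contain $m$ pairwise disjoint bases, and assume that $|S\cap W|>\max(m,\kappa(W))$ for all $S\in\F$. Let $B$ be a base disjoint from $W$. If $\kappa(W\cup\{k\})=\kappa(W)$ for every $k\in B$, then $\kappa(W)=\dim U$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:admissible}, we can choose $z\in\fg_W$ so that $(z,d)$ is admissible for all but finitely many $d$. Put $K=K_W(z)$. We identify the polynomials of degree less than $|S\cap W|$ with the elements of $A_S=\C[t]/(\chi_S)$. Let $K_S\subset A_S$ be the projection of $K$. It is a proper subspace, since $\dim K<\dim A_S$.

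Any $\dim A_S$ of the elements $(t-d)^{-1}\in A_S$, for distinct $d$ with $\chi_S(d)\ne0$, are linearly independent. Indeed, clearing denominators in a relation gives a multiple of $\chi_S$ of degree less than $\deg\chi_S$. We may therefore fix $d$ so that $(z,d)$ is admissible and $(t-d)^{-1}\notin K_S$ for every $S$.

For $u\in K_S$, there is a unique $T_Su\in K_S$ such that
\begin{equation}\label{eq:T}
u-(t-d)\,T_Su\in\C\cdot1\subset A_S .
\end{equation}
Uniqueness holds by the choice of $d$. Existence follows from Proposition \ref{prop:border}, applied to any $k\in B\cap S$. The linear operator $T=\bigoplus_ST_S$ on $\bigoplus_SK_S$ commutes with multiplication by functions on $\F$. Proposition \ref{prop:border} and uniqueness show that $\xi_kTf\in K$ for all $f\in K$ and $k\in B$. The functions $\xi_k$, $k\in B$, span $R_1$, so iteration gives
\begin{equation}\label{eq:iterate}
\varphi\,T^jf\in K\qquad(f\in K,\ \varphi\in R_j,\ j\ge1).
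\end{equation}

Take $j=m$. By Lemma \ref{lem:U}(1), $\varphi$ may be the indicator function of a single $S\in\F$. An element of $K$ supported at a single $S$ is zero, because $\chi_S$ is the minimal polynomial of $z_S$. Hence $T^mf=0$ for all $f\in K$. Applying \eqref{eq:T} repeatedly, we see that every element of $K_S$ is a polynomial of degree less than $m$. Since $\deg\chi_S>m$, relation \eqref{eq:T} now holds in $\C[t]$. Thus
\[
T_Su=\frac{u(t)-u(d)}{t-d}.
\]

We know that $U\subset K$ by Lemma \ref{lem:U}(3). Suppose that $f\in K\setminus U$, and choose $f$ with $e=\max_S\deg f_S$ as small as possible. Then $b=T^ef\in\C^\F$ is the coefficient of $t^e$ in $f$. Put $R_0=\C\cdot1$. By \eqref{eq:iterate}, or trivially if $e=0$, we have $\varphi b\in K$ for all $\varphi\in R_e$. This says that
\[
\sum_S\varphi(S)\,\xi_i(S)\,b_S=0\qquad(\varphi\in R_e,\ i\in W).
\]
As $W$ contains a base, $b\in R_{e+1}^\perp$, and so $bt^e\in U$. Then $f-bt^e$ lies in $K\setminus U$ and has smaller degree, a contradiction. Therefore $K=U$.
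\end{proof}

\begin{thm}\label{thm:large}
If $[n]$ contains $2m^3+1$ pairwise disjoint bases, then the closure of the image of $\Phi_\F$ is $V_\F$.
\end{thm}

\begin{proof}
Let $B_1,\dots,B_{2m^3+1}$ be disjoint bases, and put $W_s=B_1\cup\dots\cup B_s$. Each base has at most $m$ elements and meets every $S\in\F$. Hence $|S\cap W_s|\ge s$ and $\kappa(W_m)\le\dim P_{W_m}\le m^3$. By Proposition \ref{prop:border} and Lemma \ref{lem:U}(3),
\begin{equation}\label{eq:monotone}
\dim U\le\kappa(W')\le\kappa(W)\le m^3\qquad\text{whenever }W_m\subset W\subset W'.
\end{equation}

Consider the $m^3+1$ numbers $\kappa(W_s)$ with $m^3+1\le s\le2m^3+1$. If they decrease strictly, the last one is $0$, and so equals $\dim U$. Otherwise $\kappa(W_s)=\kappa(W_{s+1})$ for some $s$ with $m^3+1\le s\le 2m^3$. By \eqref{eq:monotone}, $\kappa(W_s\cup\{k\})=\kappa(W_s)$ for every $k\in B_{s+1}$. Proposition \ref{prop:stable} then gives $\kappa(W_s)=\dim U$. In either case, \eqref{eq:monotone} yields $\kappa([n])=\dim U$. By Lemmas \ref{lem:rank} and \ref{lem:U}(4), the closure of the image has the dimension of $V_\F$, so the two coincide.
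\end{proof}

The image of a morphism contains a dense open subset of its closure. Theorem \ref{thm:main} therefore follows from Theorems \ref{thm:independent} and \ref{thm:large}.

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
A nontrivial relation $\sum_Sc_S\mathbf 1_S=0$ may be taken with real coefficients. It gives $\sum_Sc_S\tr x_S=0$ for all $x$, which rules out (2), (3) and (4).

Assume (1). Statement (2) follows from Theorem \ref{thm:main} and Newton's identities. The Hermitian matrices are a real form of $\fg$ on which $\Phi_\F$ is real. Hence, outside a proper real algebraic subset, the restriction of $\Phi_\F$ to Hermitian matrices is a submersion to $\prod_S\R^{|S|}$ and every $x_S$ has simple spectrum. Near a simple spectrum, the ordered eigenvalues and the power sums are related by a diffeomorphism. So the eigenvalue map is a submersion off a closed set of measure zero. A submersion is open, and its inverse images of null sets are null. This gives (3) and (4).
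\end{proof}

Mirsky's theorem \cite{Mir} prescribes the diagonal of a matrix along with its spectrum. Its generic form extends to every independent family.

\begin{cor}\label{cor:diagonal}
Let $\F$ be independent. Consider the affine space of data $(a,(\chi_S)_{S\in\F})$, where $a\in\C^n$ and $\chi_S$ is a monic polynomial of degree $|S|$ whose roots add up to $\sum_{i\in S}a_i$. For generic such data, there is $x\in\fg$ with diagonal $a$ and with $\det(t-x_S)=\chi_S(t)$ for all $S\in\F$.
\end{cor}

\begin{proof}
Adjoin singletons to obtain an independent family $\F'$ of $n$ sets. The sums $\sum_{i\in S}a_i$, $S\in\F'$, are linear coordinates on $\C^n$. The space of data is therefore isomorphic to the target of $\Phi_{\F'}$, and Theorem \ref{thm:main} applies.
\end{proof}

For a chain, the centers $Z_S$ of the enveloping algebras $\mathcal U(\fg_S)$ generate the Gelfand--Zeitlin algebra, which is their tensor product. For overlapping sets these centers need not commute, but the corresponding statement about vector spaces remains true.

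\begin{cor}
Order the members of $\F$ in any way. The multiplication map $\bigotimes_{S\in\F}Z_S\to\mathcal U(\fg)$ is injective if and only if $\F$ is independent.
\end{cor}

\begin{proof}
The algebra $Z_S$ is a polynomial ring on generators whose symbols, under the trace form, are $\tr(x_S)^j$ for $1\le j\le|S|$. If $\F$ is independent, all these symbols are algebraically independent by Theorem \ref{thm:independent}. The ordered monomials in the generators then have linearly independent symbols, and so are linearly independent. Conversely, $\diag(\mathbf 1_S)\in Z_S$, so a linear relation among the vectors $\mathbf 1_S$ gives a nonzero element of the kernel.
\end{proof}

\begin{rem}
Some assumption on size is necessary in Theorem \ref{thm:large}, although we do not expect $2m^3+1$ to be the best bound. Let $n\ge3$, and let $\F$ consist of $[n]$ and all $n$ of its subsets of size $n-1$. Then $R_1$ is a hyperplane and $R_2=\C^\F$, so $\dim V_\F=n^2-1$. But $\Phi_\F$ is invariant under diagonal similarity, and its image has dimension at most $n^2-n+1$.

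Removing one set of size $n-1$ leaves an independent family with $\sum|S|=n^2-n+1>n(n+1)/2$. Hence Corollary \ref{cor:criterion} becomes false if Hermitian matrices are replaced by real symmetric ones. Finally, Theorem \ref{thm:main} concerns generic spectra. We have not determined which special points of $V_\F$ lie in the image.
\end{rem}

\end{document}
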